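# A short proof of Yaskin's theorem on the modified Shephard problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disproving a conjecture of Koldobsky, Yaskin showed that for $n-2\le\alpha<n$ the volumes of two symmetric convex bodies in $\mathbb R^n$ cannot be compared by comparing $(-\Delta)^{\alpha/2}$ of their projection functions. We give a one-page proof, using a body whose curvature function is a power of an ellipsoidal norm. The proof covers all $1\le\alpha<n$. It also shows that one body can be prescribed while the other has arbitrarily small volume.

## 1. Introduction

Let $n\ge3$, let $B$ be the Euclidean unit ball in $\mathbb R^n$, and let $S=S^{n-1}$. The projection function of a convex body $K$ is
$$P_K(\xi)=\operatorname{vol}_{n-1}(K|\xi^\perp),\qquad \xi\in S,$$
extended to $\mathbb R^n$ with homogeneity $1$. We write $D_\alpha K$ for the restriction of $(-\Delta)^{\alpha/2}P_K$ to $S$; Section 2 gives the details. Let $\mathcal K$ be the class of origin-symmetric convex bodies whose surface area measure has a positive $C^\infty$ density $f_K$, called the curvature function.

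### Known results

Petty [P] and Schneider [S1] solved Shephard's problem: for $n\ge3$, the inequality $P_K\le P_L$ does not imply $\operatorname{vol}(K)\le\operatorname{vol}(L)$ for symmetric bodies. For the analogous problem on sections, Koldobsky, Yaskin and Yaskina [KYY] obtained a positive answer by first applying a suitable power of the Laplacian. Koldobsky conjectured that $n-2$ derivatives would suffice for projections. Yaskin disproved this.

**Theorem A** (Yaskin [Y, Theorem 3.4]). *Let $n\ge3$ and $n-2\le\alpha<n$. There are origin-symmetric convex bodies $K,L\subset\mathbb R^n$ such that $D_\alpha L\le D_\alpha K$ on $S$, but $\operatorname{vol}(L)<\operatorname{vol}(K)$.*

Yaskin also showed that no smooth, positively curved pair of this kind exists when $n\le\alpha<n+1$. Koldobsky [K2, K3] gave a stability version of that positive result and quoted the negative one from [Y]. I know of no proof of Theorem A other than the original.

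That proof has three parts.

1. It finds a norm for which $|x|^{-\alpha}\|x\|$ is not positive definite. This uses the Gardner–Koldobsky–Schlumprecht formula and asymptotic estimates for fractional derivatives of the parallel section function of an auxiliary star body.
2. It perturbs a curvature function, and applies the spherical Parseval formula and Minkowski's first inequality.
3. It treats $n=3$, $\alpha=1$ with a different body and a separate perturbation argument, based on Fourier transforms of logarithms of norms.

### What is new

We replace all three parts by a direct computation with one family of bodies. This gives a stronger statement.

**Theorem 1.** *Let $n\ge3$ and $1\le\alpha<n$. For every $K\in\mathcal K$ and every $\delta>0$ there is a body of revolution $L\in\mathcal K$ such that*
$$D_\alpha L<D_\alpha K\ \text{ on } S\qquad\text{and}\qquad \operatorname{vol}(L)<\delta .$$

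Theorem A, including the case $n=3$, $\alpha=1$, follows by taking $K=B$ and $\delta=\operatorname{vol}(B)$. Moreover, $D_\alpha L\le D_\alpha K$ does not imply $\operatorname{vol}(K)\le C\operatorname{vol}(L)$ for any constant $C=C(n,\alpha)$.

As in [S1] and [Y], we specify a body by its curvature function. The proof needs no section functions, Parseval formula, mixed volumes, perturbation or smoothing. Section 4, which is not needed for Theorem 1, gives short proofs of the statement in part 1 above and of the positive result.

## 2. The operator, and four classical facts

We use the Fourier transform $\hat\phi(\xi)=\int\phi(x)e^{-i\langle x,\xi\rangle}dx$, extended to tempered distributions. Integrals over $S$ are taken with respect to surface measure, whose total mass is $|S|$.

The operator $D_\alpha$ has the same meaning as in [Y]. Koldobsky, Ryabogin and Zvavitch [KRZ] showed that $P_K=-\frac1\pi\widehat{f_K}$, where $f_K$ is extended with homogeneity $-n-1$. Since $(-\Delta)^{\alpha/2}$ is the Fourier multiplier $|x|^\alpha$,
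$$
D_\alpha K=-\frac1\pi\Big(|x|^{\alpha-n-1}f_K(x/|x|)\Big)^{\wedge}. \tag{1}
$$
For $K\in\mathcal K$ and $1<\alpha<n+1$, the function in parentheses is locally integrable. Its transform is a function that is homogeneous of degree $1-\alpha$ and continuous away from the origin [K1, Lemma 3.16].

For $\alpha=1$ the function has degree $-n$ and must be regularized at the origin. We use Yaskin's normalization (see the final remark of [Y]), which subtracts $\phi(0)\mathbf 1_B$ from the test function $\phi$. With it, (1) reads
$$
D_1K(\xi)=-\frac1\pi\int_S\Big(\ln\frac1{|\langle\theta,\xi\rangle|}-\gamma\Big)f_K(\theta)\,d\theta, \tag{2}
$$
where $\gamma=-\Gamma'(1)=0.577\ldots$ is Euler's constant. This function is also continuous on $S$.

We use the following classical facts.

**(F1) Minkowski's theorem** [S2, §§8.1–8.2]. Every positive, even, continuous function on $S$ is the curvature function of a unique origin-symmetric convex body.

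**(F2) Cauchy's formula** [S2]. $\displaystyle P_K(\xi)=\frac12\int_S|\langle\theta,\xi\rangle|f_K(\theta)\,d\theta$.

**(F3) The Loomis–Whitney inequality** [LW]. $\operatorname{vol}(K)^{n-1}\le P_K(e_1)\cdots P_K(e_n)$, where $e_1,\dots,e_n$ is the standard basis.

**(F4) The transform of a power** [GS, p. 194]. On $\mathbb R^d$, for $0<p<d$, one has $(|x|^{p-d})^\wedge=c_{d,p}|\xi|^{-p}$ with $c_{d,p}>0$.

## 3. Proof of Theorem 1

Write $x=(x',x_n)\in\mathbb R^{n-1}\times\mathbb R$. For $0<\varepsilon\le1$ let $Tx=(x',\varepsilon x_n)$. Then $T$ is symmetric, $\det T=\varepsilon$, and
$$|x'|\le|Tx|\le|x|.$$
By (F1) there is a body $L_\varepsilon\in\mathcal K$ with curvature function
$$
f_\varepsilon(\theta)=\varepsilon^{-1}\,|T^{-1}\theta|^{\alpha-n-1},\qquad \theta\in S.
$$
By uniqueness, $L_\varepsilon$ is a body of revolution.

If $\varphi\ge0$ is measurable and homogeneous of degree $1-\alpha$, then
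$$
\int_S\varphi(\theta)f_\varepsilon(\theta)\,d\theta=\int_S\varphi(Tu)\,du. \tag{3}
$$
Indeed, this is the identity $\varepsilon^{-1}\int_{TB}\varphi(x)\,dx=\int_B\varphi(Ty)\,dy$, written in polar coordinates and multiplied by $n+1-\alpha$.

**Step 1: $\operatorname{vol}(L_\varepsilon)\to0$ as $\varepsilon\to0$.**

By (F2), and by (3) with $\varphi(x)=|x_i|\,|x|^{-\alpha}$,
$$
2P_{L_\varepsilon}(e_i)=\int_S\frac{|(Tu)_i|}{|Tu|^{\alpha}}\,du,\qquad i=1,\dots,n. \tag{4}
$$
Since $\alpha\ge1$, each integrand is at most $|Tu|^{1-\alpha}\le|u'|^{1-\alpha}$. Since $\alpha<n$, this bound is integrable:
$$
\int_S|u'|^{1-\alpha}\,du=|S^{n-2}|\int_0^\pi(\sin s)^{n-1-\alpha}\,ds<\infty .
$$
So the $n$ quantities in (4) are bounded independently of $\varepsilon$. For $i=n$ the integrand is at most $\varepsilon|u'|^{-\alpha}$, which tends to $0$ almost everywhere. By dominated convergence, $P_{L_\varepsilon}(e_n)\to0$. Now (F3) gives $\operatorname{vol}(L_\varepsilon)\to0$.

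**Step 2: $D_\alpha L_\varepsilon\le-c$ on $S$, where $c>0$ does not depend on $\varepsilon$.**

Let $\xi\in S$, so that $|T\xi|\le1$. If $\alpha>1$, then (1), (F4) and a linear change of variables give
$$
-\pi D_\alpha L_\varepsilon(\xi)=\big(\varepsilon^{-1}|T^{-1}x|^{\alpha-n-1}\big)^\wedge(\xi)=c_{n,\alpha-1}\,|T\xi|^{1-\alpha}\ge c_{n,\alpha-1}>0 .
$$

If $\alpha=1$, use (2) and apply (3) to $\varphi(x)=\ln\big(|x|/|\langle x,\xi\rangle|\big)$ and to $\varphi=1$. This gives
$$
\begin{aligned}
-\pi D_1L_\varepsilon(\xi)&=\int_S\ln|Tu|\,du-\int_S\ln|\langle u,T\xi\rangle|\,du-\gamma|S|\\
&\ge\int_S\ln\sqrt{u_1^2+u_2^2}\,du-\int_S\ln|u_1|\,du-\gamma|S|\\
&=(\ln2-\gamma)\,|S|>0 .
\end{aligned}
$$
In the first integral we used $|Tu|\ge|u'|$ and $n\ge3$. In the second we used rotation invariance and $|T\xi|\le1$. The last line holds because the polar angle $s$ of $(u_1,u_2)$ is uniformly distributed, and the mean of $-\ln|\cos s|$ is $\ln2=0.693\ldots$

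**Step 3: scaling.**

Since $f_{tL}=t^{n-1}f_L$, Step 2 gives $D_\alpha(tL_\varepsilon)\le-ct^{n-1}$ for all $t>0$. Fix $t$ so large that $-ct^{n-1}<\min_S D_\alpha K$. Then use Step 1 to choose $\varepsilon$ with $t^n\operatorname{vol}(L_\varepsilon)<\delta$. The body $L=tL_\varepsilon$ has both required properties. $\qquad\blacksquare$

**Remark.** For $\alpha>1$, Theorem A does not even need Step 3. Since $L_1=B$, the formula in Step 2 gives $D_\alpha L_\varepsilon\le D_\alpha B$ for every $\varepsilon\in(0,1]$, while $\operatorname{vol}(L_\varepsilon)\to0$.

## 4. Two complements

The analytic form of Koldobsky's conjecture was that $|x|^{2-n}\|x\|$ is positive definite for every norm. Here a distribution $g$ is *positive definite* if $\langle\hat g,\psi\rangle\ge0$ for all Schwartz functions $\psi\ge0$. Our proof bypasses this question, but Step 1 also settles it. The following contains [Y, Lemma 3.2].

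**Proposition 2.** *Let $1<\alpha<n$. For all small $a>0$, the function*
$$g_a(x)=|x|^{-\alpha}\big(a^2|x'|^2+x_n^2\big)^{1/2}$$
*is not positive definite.*

*Proof.* The Schwartz function $\psi(\xi)=e^{-|T\xi|^2/2}-e^{-|\xi|^2/2}$ is nonnegative. For $a\ge0$,
$$
\begin{aligned}
\langle\widehat{g_a},\psi\rangle=\langle g_a,\hat\psi\rangle&=(2\pi)^{n/2}\int_{\mathbb R^n}\big(g_a(Ty)-g_a(y)\big)e^{-|y|^2/2}\,dy\\
&=C\int_S\big(g_a(Tu)-g_a(u)\big)\,du,
\end{aligned}
$$
where $C=C(n,\alpha)>0$. The integral $\int_Sg_0(Tu)\,du$ is (4) with $i=n$, so it tends to $0$ with $\varepsilon$. Since $\int_S g_0>0$, we can fix $\varepsilon$ such that the displayed quantity is negative for $a=0$. By continuity it is negative for all small $a>0$. $\qquad\blacksquare$

For completeness we also prove Yaskin's positive result, which shows that the bound $\alpha<n$ in Theorem 1 is sharp. The argument is a rearrangement of his.

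**Proposition 3** ([Y, Theorem 3.1]). *Let $n\le\alpha<n+1$ and $K,L\in\mathcal K$. If $D_\alpha L\le D_\alpha K$ on $S$, then $\operatorname{vol}(K)\le\operatorname{vol}(L)$.*

*Proof.* Put $G(x)=|x|^{\alpha-n-1}(f_L-f_K)(x/|x|)$. By (1), $\hat G$ is a nonnegative even function, homogeneous of degree $1-\alpha>-n$. For a Schwartz function $\phi\ge0$,
$$
(2\pi)^n\langle G,\phi\rangle=\langle\hat G,\hat\phi\rangle=\frac12\int_S\hat G(\theta)\int_{\mathbb R}|r|^{n-\alpha}\,\hat\phi(r\theta)\,dr\,d\theta .
$$
The function $r\mapsto\hat\phi(r\theta)$ is the one-dimensional Fourier transform of the nonnegative Schwartz function $s\mapsto\int_{\langle x,\theta\rangle=s}\phi$. Also, $|r|^{n-\alpha}$ is positive definite on $\mathbb R$: it equals $1$ if $\alpha=n$, and otherwise (F4) applies with $d=1$. So the inner integral is nonnegative. Hence $G\ge0$, that is, $f_L\ge f_K$.

Let $h_L$ be the support function of $L$. Then
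$$
\operatorname{vol}(L)=\frac1n\int_Sh_Lf_L\ \ge\ \frac1n\int_Sh_Lf_K\ \ge\ \operatorname{vol}(K)^{\frac{n-1}n}\operatorname{vol}(L)^{\frac1n},
$$
where the last step is Minkowski's first inequality [S2, §7.2]. $\qquad\blacksquare$
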